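\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exams}[theo]{Examples}

\newcommand\Iso{\operatorname{Iso}}
\newcommand\Emb{\operatorname{Emb}}
\newcommand\Age{\operatorname{Age}}
\newcommand\id{\operatorname{id}}
\newcommand\cl{\mathcal L}
\newcommand\cs{\mathcal S}
\newcommand\cu{\mathcal U}
\newcommand\eps{\varepsilon}


\begin{document}
\title[Guarded and cofinally Fra\"iss\'e spaces]
{A guarded Fra\"iss\'e Banach space which is not cofinally Fra\"iss\'e}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guarded Fra\"iss\'e spaces are the separable Banach spaces whose isometry class is $G_\delta$. C\'uth, de Rancourt and Doucha asked whether some of them fail to be cofinally Fra\"iss\'e. We answer this question by an explicit renorming of $\ell_2$, real or complex, which can be taken arbitrarily close to the Euclidean norm.

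The failure is total. For every nonzero finite-dimensional subspace, the isometry group has continuum many orbit closures on the isometric embeddings of that subspace, and the subspace is not an amalgamation base. Moreover, the age of our space is closed. Thus a guarded Fra\"iss\'e space with a closed age need not be $\omega$-categorical.
\end{abstract}

\maketitle

\section{Introduction}

Approximate homogeneity of Banach spaces appears in the study of Mazur's rotations problem \cite{CFR}, in the Fra\"iss\'e theory of the Gurarii space and of the spaces $L_p$ \cite{FLMT}, and in the descriptive set theory of isometry classes \cite{CDDK}. The last two subjects were connected by C\'uth, de Rancourt and Doucha \cite{CRD}. They introduced guarded Fra\"iss\'e spaces and proved that these are precisely the separable spaces with a $G_\delta$ isometry class.

Let us call a finite-dimensional subspace $E$ of $X$ \textit{homogeneous} if every almost isometric embedding of $E$ into $X$ is close to the restriction of an isometry of $X$. A space is \textit{cofinally Fra\"iss\'e} if every finite-dimensional subspace is, up to a small perturbation, contained in a homogeneous one. In a \textit{guarded Fra\"iss\'e} space less is required: only those embeddings of $E$ have to be close to isometries which extend almost isometrically to a suitable larger subspace, the guard of $E$. Precise definitions are given in Section 2. The guarded Fra\"iss\'e spaces found in \cite{FLMT} and \cite{CRD} are all cofinally Fra\"iss\'e, and \cite[Question 2]{CRD} asks for one which is not. The closest later work is that of de Rancourt and Fakhoury \cite{RF}. Using rigidity of almost isometric embeddings, they found Orlicz sequence spaces which are guarded Fra\"iss\'e without being $\omega$-categorical. These spaces are again cofinally Fra\"iss\'e, and their ages are not closed.

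For countable structures the corresponding distinction is that between weak amalgamation \cite{I,KR} and cofinal amalgamation, and several separating examples are known, see \cite{KKKP}. The oldest one, due to Pouzet (see \cite{P}), is $\mathbb Q$ with the ternary relation ``$x<y$, $x<z$ and $y\neq z$''. A finite substructure does not determine the order of its two largest elements, but one further element does.

We use this idea of an undetermined last element. Our space is a Hilbert sum of countably many levels, each split into two halves, and the norm detects the splitting of a level only in the presence of the next level. In a Banach space this is not enough, because a finite-dimensional subspace can meet infinitely many levels and then has no last one. Such subspaces are handled by making the fourth power of the norm a polynomial. Its restriction to the subspace has only finitely many coefficients, so that some levels can be rescaled without changing it, see \ref{T:move}. A count of coefficients also lies behind the known failure of homogeneity in $L_4,L_6,\dots$, see \cite{R}.

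The whole space is nevertheless rigid. We prove that an isometric embedding of it into itself induces a positive operator on $\ell_1$ preserving a certain bilinear form, and that this operator must be the identity. A compactness argument then yields the guards, see \ref{T:guard}, and it also shows that the age is closed. The results are collected in Theorem \ref{T:main}.

\section{Guarded Fra\"iss\'e spaces}

Banach spaces are real or complex. By a \textit{quadratic form} we mean a function $x\mapsto s(x,x)$ where $s$ is a symmetric bilinear form in the real case and a Hermitian form in the complex case. By polarization, a pointwise limit of quadratic forms is a quadratic form.

\begin{nota}
(1) $\Iso(X)$ is the group of surjective linear isometries of $X$.

(2) For $C\geq 1$ we denote by $\Emb_C(E,X)$ the set of all linear maps $T\colon E\to X$ with $C^{-1}\|x\|\leq\|Tx\|\leq C\|x\|$ for all $x\in E$. The members of $\Emb(E,X)=\Emb_1(E,X)$ are the \textit{isometric embeddings}.

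(3) We say that $\Iso(X)$ is \textit{$\eps$-transitive} on a set of operators $E\to X$ if any two members $T,T'$ of that set satisfy
$$
\inf_{U\in\Iso(X)}\|T'-UT\|\leq\eps .
$$

(4) $\Age(X)$ is the class of finite-dimensional spaces which embed isometrically into $X$. It is \textit{closed} if it contains every finite-dimensional $E$ such that $\Emb_C(E,X)\neq\emptyset$ for all $C>1$.
\end{nota}

\begin{defi}[see \cite{FLMT,CRD}]\label{D:guard}
Let $X$ be a separable Banach space.

(1) $X$ is \textit{guarded Fra\"iss\'e} if for every finite-dimensional $E\subseteq X$ and every $\eps>0$ there exist a finite-dimensional $F$ with $E\subseteq F\subseteq X$ and $\delta>0$ such that $\Iso(X)$ is $\eps$-transitive on
$$
\{T|_E;\ T\in\Emb_{1+\delta}(F,X)\}.
$$

(2) We call a finite-dimensional $F\subseteq X$ \textit{homogeneous} if for every $\eps>0$ there is $\delta>0$ such that $\Iso(X)$ is $\eps$-transitive on $\Emb_{1+\delta}(F,X)$.

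(3) $X$ is \textit{cofinally Fra\"iss\'e} if the inclusion of every finite-dimensional $E\subseteq X$ is a norm limit of operators each of which maps $E$ into a homogeneous subspace.

(4) $X$ is \textit{weak Fra\"iss\'e} if all its finite-dimensional subspaces are homogeneous. It is \textit{Fra\"iss\'e} if, moreover, $\delta$ in (2) depends only on $\eps$ and $\dim F$.
\end{defi}

\begin{rem}\label{R:cof}
(1) Each of the properties Fra\"iss\'e, weak Fra\"iss\'e, cofinally Fra\"iss\'e and guarded Fra\"iss\'e implies the next one.

(2) If $F$ is homogeneous, then every orbit of $\Iso(X)$ in $\Emb(F,X)$ is dense. All we use about cofinally Fra\"iss\'e spaces is that a nonzero one has a nonzero homogeneous subspace.

(3) A separable space $X$ is \textit{$\omega$-categorical} iff for every $n$ the metric space of orbit closures of $\Iso(X)$ in the $n$-th power of the unit ball is compact, see \cite{CRD,RF}.
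\end{rem}

\begin{exams}
(1) The Gurarii space and $L_p[0,1]$ for $1\leq p<\infty$, $p\neq 4,6,\dots$, are Fra\"iss\'e, see \cite{FLMT}.

(2) All $L_p[0,1]$ with $1\leq p<\infty$ are cofinally Fra\"iss\'e. So are the spaces $L_p(L_q)$ with $1\leq p\neq q<\infty$, apart from the cases $q=2$ and $p<q<2$, see \cite{CRD}.

(3) The Orlicz sequence spaces given by $t\mapsto t^pe^{t-1}$, $3<p<\infty$, are cofinally Fra\"iss\'e, see \cite{RF}.
\end{exams}

\section{A bilinear form on $\ell_1$}

Throughout the rest of the paper a number $\theta$ with $0<\theta\leq\frac13$ is fixed. The norm of our space will be defined by the bilinear form studied in this section.

\begin{nota}\label{N:B}
(1) Let $I=\{a_1,b_1,a_2,b_2,\dots\}$. We denote by $\ell_1(I)$ the real space of summable functions on $I$, and by $\delta_i$ $(i\in I)$ its unit vectors. For $y\in\ell_1(I)$ and $k\geq1$ put
$$
\mu(y)=\sum_{i\in I}y(i),\qquad m_k(y)=y(a_k)+y(b_k),\qquad p_k(y)=y(a_k)-y(b_k).
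$$

(2) We define a bounded symmetric bilinear form by
$$
B(y,z)=\mu(y)\mu(z)+\theta\sum_{k\geq1}2^{-k-1}\big(p_k(y)m_{k+1}(z)+p_k(z)m_{k+1}(y)\big),
$$
and we write $\beta(y)=B(y,y)$. For $y\geq0$ we have
\begin{equation}\label{e:beta}
(1-\theta)\mu(y)^2\leq\beta(y)\leq(1+\theta)\mu(y)^2 .
\end{equation}

(3) Let $\cl$ be the set of the functionals occurring in $B$, that is,
$$
\cl=\{\mu\}\cup\{p_k;\ k\geq1\}\cup\{m_k;\ k\geq2\}.
$$
We denote by $\tau$ the weak topology on $\ell_1(I)$ defined by $\cl$. Since $m_1=\mu-\sum_{k\geq2}m_k$, the countable set $\cl$ separates points. Hence $\tau$ is metrizable.

(4) For $r>0$ put $C_r=\{y\in\ell_1(I);\ y\geq0,\ \mu(y)\leq r\}$.
\end{nota}

\begin{rem}\label{R:matrix}
(1) For $j\in\{a_{k+1},b_{k+1}\}$ we have
$$
B(\delta_{a_k},\delta_j)=1+\theta2^{-k-1}\quad\mbox{and}\quad B(\delta_{b_k},\delta_j)=1-\theta2^{-k-1}.
$$
For all the other unordered pairs $\{i,j\}$, including those with $i=j$, we have $B(\delta_i,\delta_j)=1$.

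(2) The functional $m_1$ does not belong to $\cl$. As a result, the sequences $(\delta_{a_k})$ and $(\delta_{b_k})$ converge in $\tau$ to $\frac12(\delta_{a_1}+\delta_{b_1})$, and no mass is lost at infinity. This is the reason for the compactness below.
\end{rem}

\begin{lemma}\label{L:compact}
Every set $C_r$ is $\tau$-compact, and $B$ is $\tau$-continuous on $C_r\times C_r$.
\end{lemma}

\begin{proof}
The map $y\mapsto(\ell(y))_{\ell\in\cl}$ is a homeomorphism of $(C_r,\tau)$ onto a subset of the compact space $[-r,r]^{\cl}$. We claim that this subset is defined by the closed conditions
$$
|p_k|\leq m_k\quad(k\geq2),\qquad |p_1|+m_2+\dots+m_n\leq\mu\quad(n\geq2).
$$
They clearly hold on $C_r$. Conversely, given numbers satisfying them, put $m_1=\mu-\sum_{k\geq2}m_k$, so that $|p_1|\leq m_1$. Then
$$
y(a_k)=\tfrac12(m_k+p_k),\qquad y(b_k)=\tfrac12(m_k-p_k)
$$
defines an element of $C_r$ with the prescribed values.

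The series defining $B$ has $\tau$-continuous terms and converges uniformly on $C_r\times C_r$. This proves the second statement.
\end{proof}

\begin{lemma}\label{L:nondeg}
If $B(y,\delta_i)=0$ for all $i\in I$, then $y=0$.
\end{lemma}

\begin{proof}
From
$$
B(y,\delta_{a_k})-B(y,\delta_{b_k})=\theta2^{-k}m_{k+1}(y)
$$
we get $m_k(y)=0$ for all $k\geq2$. Consequently, $\mu(y)=B(y,\delta_{a_1})=0$. Finally, $\theta2^{-k-1}p_k(y)=B(y,\delta_{a_{k+1}})=0$ for all $k\geq1$. Thus all members of $\cl$ vanish at $y$.
\end{proof}

Recall the lemma of Ellis \cite{E}: a nonempty semigroup has an idempotent, provided that it carries a compact Hausdorff topology in which all the maps $s\mapsto st$ are continuous.

\begin{propo}\label{P:id}
The identity is the only bounded positive operator $\Lambda$ on $\ell_1(I)$ such that $B(\Lambda y,\Lambda z)=B(y,z)$ for all $y,z$.
\end{propo}

\begin{proof}
These operators form a monoid $\cs$. By \ref{L:nondeg}, all of them are injective.

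(1) We first give $\cs$ a compact topology. For $\Lambda\in\cs$ we have $\beta(\Lambda\delta_i)=1$, hence $\Lambda\delta_i\in C_2$ by \eqref{e:beta}. Conversely, every family $(y_i)_{i\in I}$ in $C_2$ with
$$
B(y_i,y_j)=B(\delta_i,\delta_j)\quad\mbox{for all } i,j\in I
$$
defines a member of $\cs$ by $\Lambda\delta_i=y_i$. By \ref{L:compact} this identifies $\cs$ with a closed subset of the compact Hausdorff space $(C_2,\tau)^I$.

For a fixed $\Gamma\in\cs$ the map $\Lambda\mapsto\Lambda\Gamma$ is continuous. Indeed, for $\ell\in\cl$ we have
$$
\ell(\Lambda\Gamma\delta_i)=\sum_{j\in I}(\Gamma\delta_i)(j)\,\ell(\Lambda\delta_j),
$$
and the series converges uniformly in $\Lambda$ because $|\ell(\Lambda\delta_j)|\leq2$.

(2) $\cs$ is a group. Given $\Gamma\in\cs$, the set $\cs\Gamma$ is a compact subsemigroup, so it contains an idempotent. An injective idempotent operator is the identity. Thus every element of the monoid $\cs$ has a left inverse, which proves the claim.

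(3) Let $\Lambda\in\cs$. By (2), it maps the positive cone bijectively onto itself, and so it permutes the extreme rays of that cone. Hence $\Lambda\delta_i=r_i\delta_{\pi(i)}$ for a permutation $\pi$ of $I$ and numbers $r_i>0$. From $\beta(\Lambda\delta_i)=1$ we get $r_i=1$. Therefore $\pi$ preserves the matrix described in \ref{R:matrix}(1).

The entry $1+\theta2^{-k-1}$ occurs for exactly two unordered pairs, namely $\{a_k,a_{k+1}\}$ and $\{a_k,b_{k+1}\}$. So $\pi$ fixes their common element $a_k$. In the same way the entry $1-\theta2^{-k-1}$ shows that $\pi$ fixes $b_k$. Thus $\Lambda=\id$.
\end{proof}

\section{The space and its guards}

\begin{nota}\label{N:X}
Let $H=\bigoplus_{i\in I}H_i$ be the Hilbert sum of separable infinite-dimensional Hilbert spaces $H_i$. We denote its norm by $|\cdot|$ and the orthogonal projections onto the summands by $P_i$. The subspace $H_{a_k}\oplus H_{b_k}$ is called the \textit{$k$-th level}.

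The \textit{mass} of $x\in H$ is
$$
M(x)=\big(|P_ix|^2\big)_{i\in I}\in\ell_1(I).
$$
We write $m_k(x)$ and $p_k(x)$ for $m_k(M(x))$ and $p_k(M(x))$. These are quadratic forms on $H$, bounded in absolute value by $|x|^2=\mu(M(x))$. Put
\begin{equation}\label{e:norm}
\|x\|^4=\beta(M(x))=|x|^4+\theta\sum_{k\geq1}2^{-k}p_k(x)\,m_{k+1}(x).
\end{equation}
From now on, $X$ denotes $H$ equipped with $\|\cdot\|$.
\end{nota}

\begin{lemma}\label{L:norm}
$\|\cdot\|$ is a norm, and
$$
(1-\theta)^{1/4}|x|\leq\|x\|\leq(1+\theta)^{1/4}|x| .
$$
\end{lemma}

\begin{proof}
The inequalities follow from \eqref{e:beta}, and clearly $\|\lambda x\|=|\lambda|\,\|x\|$ for all scalars $\lambda$. It remains to show that $\|x\|^4$ is a convex function.

Let $p,m$ be quadratic forms bounded in absolute value by $|x|^2$. The associated symmetric real-bilinear forms $p(x,h)$ and $m(x,h)$ are bounded in absolute value by $|x|\,|h|$. The second derivative of $p(x+th)\,m(x+th)$ at $t=0$ is
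$$
2p(h)m(x)+8p(x,h)m(x,h)+2p(x)m(h).
$$
This is at least $-12|x|^2|h|^2$ in general, and at least $4|x|^2|h|^2$ if $p=m=|\cdot|^2$. Since $\theta\leq\frac13$, each function $|x|^4+\theta p_k(x)m_{k+1}(x)$ is convex. The function \eqref{e:norm} is their average with the weights $2^{-k}$.
\end{proof}

\begin{propo}\label{P:mass}
Every isometric embedding $S\colon X\to X$ preserves mass: $M(Sx)=M(x)$ for all $x\in X$.
\end{propo}

\begin{proof}
(1) For each $i\in I$ choose an orthonormal sequence $(e_{i,l})_{l\geq1}$ in $H_i$. We have $\|Se_{i,l}\|=\|e_{i,l}\|=1$, thus $M(Se_{i,l})\in C_2$. After passing to subsequences, \ref{L:compact} allows us to define a bounded positive operator $\Lambda$ on $\ell_1(I)$ by
$$
\Lambda\delta_i=\tau\mbox{-}\lim_l M(Se_{i,l}).
$$
Both $(e_{i,l})_l$ and $(Se_{i,l})_l$ tend weakly to $0$, and $\ell\circ M$ is a bounded quadratic form for each $\ell\in\cl$. So the mixed terms vanish in the limit, and for $x\in X$ and $r\geq0$ we obtain
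\begin{equation}\label{e:add}
\begin{aligned}
M(x+\sqrt r\,e_{i,l})&\longrightarrow M(x)+r\delta_i,\\
M(Sx+\sqrt r\,Se_{i,l})&\longrightarrow M(Sx)+r\Lambda\delta_i
\end{aligned}
\end{equation}
in $\tau$ as $l\to\infty$. Both sequences stay in some $C_R$.

(2) For all $x\in X$ and all finitely supported $z\geq0$ in $\ell_1(I)$ we have
\begin{equation}\label{e:key}
\beta\big(M(Sx)+\Lambda z\big)=\beta\big(M(x)+z\big).
\end{equation}
For $z=0$ this says that $S$ is isometric. Suppose that \eqref{e:key} holds for some $z$ and all $x$. Apply it to $x+\sqrt r\,e_{i,l}$ and let $l\to\infty$. By \eqref{e:add} and \ref{L:compact} we get \eqref{e:key} for $z+r\delta_i$. The claim follows by induction on the size of the support.

(3) Putting $x=0$ in \eqref{e:key}, we get $\beta(\Lambda z)=\beta(z)$. The cases $z=\delta_i$, $\delta_j$ and $\delta_i+\delta_j$ show that $\Lambda$ preserves $B$. Hence $\Lambda=\id$ by \ref{P:id}. Now expand \eqref{e:key} for $z=\delta_i$. Since $\beta(M(Sx))=\beta(M(x))$, what remains is
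$$
B\big(M(Sx)-M(x),\delta_i\big)=0\quad\mbox{for all } i\in I.
$$
We conclude by \ref{L:nondeg}.
\end{proof}

\begin{coro}\label{C:iso}
$\Iso(X)$ consists of the operators $\bigoplus_{i\in I}U_i$ with $U_i\in\Iso(H_i)$.
\end{coro}

\begin{proof}
These operators preserve mass, hence also the norm. Conversely, a linear map preserving mass sends each $H_i$ isometrically into itself. If it is a surjective isometry, then it sends $H_i$ onto itself.
\end{proof}

The next lemma passes from almost isometric embeddings to isometric ones.

\begin{lemma}\label{L:limit}
Let $F_1\subseteq F_2\subseteq\cdots$ be finite-dimensional subspaces of a Banach space $Y$ whose union $Y_0$ is dense. Let $T_n\in\Emb_{1+1/n}(F_n,X)$, and let $\cu$ be a free ultrafilter on $\mathbb N$. Then there is an isometric embedding $S\colon Y\to X$ with
$$
M(Sx)=\tau\mbox{-}\lim_{\cu}M(T_nx)\quad\mbox{for all } x\in Y_0 .
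$$
\end{lemma}

\begin{proof}
For $x\in Y_0$ the masses $M(T_nx)$ are defined for all large $n$ and lie in some $C_r$. By \ref{L:compact} they have a $\tau$-limit $\Phi(x)\geq0$ along $\cu$, and
$$
\beta(\Phi(x))=\lim_{\cu}\|T_nx\|^4=\|x\|^4 .
$$
For $\ell\in\cl$ the function $\ell\circ\Phi$ is a quadratic form on $Y_0$, being a pointwise limit of quadratic forms. Since $m_1=\mu-\sum_{k\geq2}m_k$, the same holds for $m_1\circ\Phi$. Hence every coordinate $x\mapsto\Phi(x)(i)$ is a nonnegative quadratic form.

The space $Y_0$ has countable dimension and $H_i$ is infinite-dimensional. Therefore there are linear maps $S_i\colon Y_0\to H_i$ with $|S_ix|^2=\Phi(x)(i)$. The map $Sx=(S_ix)_{i\in I}$ takes values in $H$ and satisfies $M(Sx)=\Phi(x)$. Thus it is isometric on $Y_0$, and it extends to $Y$ by continuity.
\end{proof}

\begin{coro}\label{C:closed}
Every separable Banach space which is finitely representable in $X$ embeds isometrically into $X$. In particular, $\Age(X)$ is closed.
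\end{coro}

\begin{theo}\label{T:guard}
For every finite-dimensional $E\subseteq X$ and every $\eps>0$ there exist a finite-dimensional $F$ with $E\subseteq F\subseteq X$ and $\delta>0$ with the following property: given $T\in\Emb_{1+\delta}(F,X)$, there is $U\in\Iso(X)$ such that $\|(T-U)|_E\|\leq\eps$.

Consequently, $X$ is guarded Fra\"iss\'e.
\end{theo}

\begin{proof}
Choose finite-dimensional subspaces $D_1\subseteq D_2\subseteq\cdots$ with a dense union such that each $D_n$ is spanned by vectors from $\bigcup_iH_i$. Put $F_n=E+D_n$. If the statement fails, then there are $T_n\in\Emb_{1+1/n}(F_n,X)$ with
\begin{equation}\label{e:far}
\|(T_n-U)|_E\|>\eps\quad\mbox{for all $n$ and all } U\in\Iso(X).
\end{equation}
All limits below are taken along a free ultrafilter $\cu$. From \ref{L:limit}, applied to $Y=X$, and from \ref{P:mass} we get
\begin{equation}\label{e:conv}
M(T_nx)\longrightarrow M(x)\ \mbox{ in }\tau,\quad\mbox{for all } x\in\bigcup_nF_n .
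\end{equation}

(1) Fix $N$. We find $U_n\in\Iso(X)$ with $\|(T_n-U_n)|_{D_N}\|\to0$.

Let $x\in D_N\cap H_i$. Applying $\mu$ to \eqref{e:conv}, we get $|T_nx|\to|x|$. If $i=a_k$, then
$$
|T_nx|^2\geq|P_iT_nx|^2\geq p_k(T_nx)\longrightarrow p_k(x)=|x|^2 .
$$
If $i=b_k$, the same holds with $-p_k$ in place of $p_k$. In both cases
$$
|P_iT_nx|\to|x|\quad\mbox{and}\quad|T_nx-P_iT_nx|\to0 .
$$
By polarization, $P_iT_n$ sends an orthonormal basis of $D_N\cap H_i$ to a system in $H_i$ whose Gram matrix tends to the identity matrix. Orthonormalizing this system, we obtain $U_{n,i}\in\Iso(H_i)$ such that $T_n-U_{n,i}$ tends to $0$ on $D_N\cap H_i$. If $D_N\cap H_i=0$, we take $U_{n,i}=\id$.

The space $D_N$ is the direct sum of finitely many of the spaces $D_N\cap H_i$. Hence $U_n=\bigoplus_iU_{n,i}$ is as required.

(2) Choose $N$ such that for every unit vector $x\in E$ there is $x'\in D_N$ with $\|x-x'\|\leq\eps/4$. Since $\|T_n\|\leq2$, for $n\geq N$ we have
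$$
\|(T_n-U_n)|_E\|\leq\frac{3\eps}4+\Big(1+\frac\eps4\Big)\|(T_n-U_n)|_{D_N}\| .
$$
By (1) this contradicts \eqref{e:far}.

(3) Finally, if $T,T'\in\Emb_{1+\delta}(F,X)$ are within $\eps$ of $U,U'\in\Iso(X)$ on $E$, then $\|(T'-U'U^{-1}T)|_E\|\leq2\eps$. This verifies \ref{D:guard}(1).
\end{proof}

\section{Failure of amalgamation}

By \ref{P:mass}, the norm of $X$ determines the mass of every vector. We now show that the norm of a nonzero finite-dimensional subspace never determines the masses of all its vectors.

\begin{theo}\label{T:move}
For every nonzero finite-dimensional $F\subseteq X$ there exist $x\in F$ and isometric embeddings $T_s\colon F\to X$, $s\in[0,1]$, such that the masses $M(T_sx)$ are pairwise distinct.
\end{theo}

\begin{proof}
Let $K$ be the set of all $k$ such that $m_k$ does not vanish identically on $F$. It is nonempty.

(1) Suppose that $K$ is finite, with largest element $k$. Choose $x\in F$ with $m_k(x)>0$. For $s\in[0,1]$ there is a surjective linear isometry $V_s$ of the Hilbert space $H$ which is the identity on all levels except the $k$-th one and satisfies
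$$
p_k(V_sx)=s\,m_k(x).
$$
It preserves $|\cdot|$, all the forms $m_j$, and all $p_j$ with $j\neq k$. The only term of \eqref{e:norm} containing $p_k$ is a multiple of $p_km_{k+1}$, and $m_{k+1}$ vanishes both on $F$ and on $V_sF$. Hence $T_s=V_s|_F$ is an isometric embedding into $X$, and the masses $M(T_sx)$ are distinguished by $p_k$.

(2) Suppose that $K$ is infinite. Choose an infinite $K'\subseteq K\setminus\{1\}$ without two consecutive numbers. For $k\in K'$ let
$$
w_k=2^{-k}p_km_{k+1}+2^{-k+1}p_{k-1}m_k
$$
be the part of the series in \eqref{e:norm} which involves the $k$-th level. The pairs $(m_k|_F,w_k|_F)$ lie in a finite-dimensional real vector space, namely that of pairs of real polynomials of degree at most $4$ on $F$. So they are linearly dependent. That is, there are a finite nonempty set $J\subseteq K'$ and real numbers $\lambda_k$ with $0<|\lambda_k|\leq1$ $(k\in J)$ such that
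\begin{equation}\label{e:dep}
\sum_{k\in J}\lambda_km_k=0\quad\mbox{and}\quad\sum_{k\in J}\lambda_kw_k=0\qquad\mbox{on } F.
\end{equation}
Let $V_s$ multiply the $k$-th level by $\sqrt{1+s\lambda_k}$ for $k\in J$ and fix all the other levels. For $k\in J$ it multiplies both $m_k$ and $p_k$ by $1+s\lambda_k$. Since $J$ contains no consecutive numbers, at most one factor of each product $p_jm_{j+1}$ is changed. Therefore
$$
\|V_sv\|^4=\Big(|v|^2+s\sum_{k\in J}\lambda_km_k(v)\Big)^2+\theta\sum_{j\geq1}2^{-j}p_j(v)m_{j+1}(v)+\theta s\sum_{k\in J}\lambda_kw_k(v)
$$
for all $v\in X$. By \eqref{e:dep}, $T_s=V_s|_F$ is an isometric embedding. Choose $k\in J$ and $x\in F$ with $m_k(x)>0$. Then the numbers $m_k(T_sx)=(1+s\lambda_k)m_k(x)$ are pairwise distinct.
\end{proof}

\begin{coro}\label{C:orbits}
For every nonzero finite-dimensional $F\subseteq X$ the group $\Iso(X)$ has continuum many orbit closures in $\Emb(F,X)$. In particular, $F$ is not homogeneous.
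\end{coro}

\begin{proof}
For $x\in F$ the map $T\mapsto M(Tx)$ is continuous, and by \ref{P:mass} it is constant on orbits. Thus the embeddings $T_s$ of \ref{T:move} lie in pairwise distinct orbit closures. The last statement follows from \ref{R:cof}(2).
\end{proof}

\begin{defi}
A space $F\in\Age(X)$ is an \textit{amalgamation base} if the following holds. Given $\eps>0$ and isometric embeddings $f_j\colon F\to F_j$ with $F_j\in\Age(X)$ $(j=1,2)$, there exist $G\in\Age(X)$ and $g_j\in\Emb_{1+\eps}(F_j,G)$ such that $\|g_1f_1-g_2f_2\|\leq\eps$.
\end{defi}

\begin{coro}\label{C:base}
The only amalgamation base in $\Age(X)$ is the zero space.
\end{coro}

\begin{proof}
Let $F\subseteq X$ be nonzero and finite-dimensional. By \ref{C:orbits} there is $T\in\Emb(F,X)$ with
$$
d=\inf_{U\in\Iso(X)}\|T-U|_F\|>0 .
$$
Apply \ref{T:guard} to $E=F+TF$ and to $d/4$. We get a finite-dimensional $F'\supseteq E$ and $\delta>0$. Let $f_1\colon F\to F'$ be the inclusion and let $f_2\colon F\to F'$ be given by $T$.

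Consider $g_1,g_2\in\Emb_{1+\delta}(F',G)$ with $G\in\Age(X)$, where we may assume $G\subseteq X$. There are $U_j\in\Iso(X)$ with $\|(g_j-U_j)|_E\|\leq d/4$. Hence
$$
\|g_1f_1-g_2f_2\|\geq\|U_1|_F-U_2T\|-\frac d2\geq\frac d2 .
$$
So the condition above fails for every $\eps<\min\{\delta,d/2\}$.
\end{proof}

\begin{theo}\label{T:main}
Over either scalar field, and for every $C>1$, there is a Banach space $X$ at Banach--Mazur distance less than $C$ from $\ell_2$ such that
\begin{enumerate}
\item[(a)] $X$ is guarded Fra\"iss\'e and $\Age(X)$ is closed,
\item[(b)] no nonzero finite-dimensional subspace of $X$ is homogeneous or an amalgamation base, and
\item[(c)] $X$ is neither cofinally Fra\"iss\'e nor $\omega$-categorical.
\end{enumerate}
\end{theo}

\begin{proof}
Take the space of \ref{N:X} with $\theta$ small enough, see \ref{L:norm}. Statement (a) follows from \ref{T:guard} and \ref{C:closed}, and (b) from \ref{C:orbits} and \ref{C:base}. By (b) and \ref{R:cof}(2), $X$ is not cofinally Fra\"iss\'e. By \ref{C:iso} the unit spheres of the spaces $H_i$ are orbits of $\Iso(X)$, and their mutual distances are at least $\sqrt2\,(1-\theta)^{1/4}$. Hence $X$ is not $\omega$-categorical, see \ref{R:cof}(3).
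\end{proof}

\begin{rem}
(1) A weak Fra\"iss\'e space with a closed age is Fra\"iss\'e \cite[Theorem 2.12]{FLMT}, and therefore $\omega$-categorical (see \cite{CRD}). By \ref{T:main}, a closed age has no such effect on guarded Fra\"iss\'e spaces.

(2) We do not know whether every $\omega$-categorical guarded Fra\"iss\'e space is cofinally Fra\"iss\'e.
\end{rem}

\end{document}
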